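\documentclass{llncs}

\usepackage{times}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{claimx}{Claim}
\renewenvironment{proof}
{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\title{Strip Planarity Testing of Embedded Planar Graphs\\ by Greedy Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Given a graph whose vertices are assigned to horizontal strips, the {\em strip
planarity testing} problem asks for a planar drawing with $y$-monotone edges in
which every vertex lies in its strip. Angelini, Da Lozzo, Di Battista, and Frati
proved that the problem is polynomial-time solvable when the plane embedding is
prescribed. We give a short proof of their theorem. It uses one operation: going
through the strips from the bottom, join two components of the part seen so far
by a new edge, drawn along a facial walk that rises as little as possible. The
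proof needs no normal form and no assumption on connectivity.
\end{abstract}

\section{Introduction} \label{se:introduction}

Whether a graph is planar can be decided in linear time~\cite{ht}. Much less is
straightforward once the drawing has to respect extra information, such as edge
directions, levels, or clusters, and even the case of a prescribed embedding
often requires a long argument.

This paper deals with one such problem, posed by Angelini, Da Lozzo, Di
Battista, and Frati~\cite{addf}. An {\em instance} is a pair $(G,\gamma)$, where
$G=(V,E)$ is a graph and $\gamma:V\rightarrow\{1,\dots,k\}$. A planar drawing of
$G$ is {\em strip planar} if its edges are $y$-monotone curves and
$\gamma(u)<\gamma(v)$ implies $y(u)<y(v)$. The main theorem of~\cite{addf} says
that, if $G$ is a plane graph, the existence of a strip planar drawing with the
given embedding can be decided in polynomial time. Our aim is a simpler proof.
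We first review the known ones and the ideas that we borrow.

{\bf Strip planarity and upward planarity.} The proof in~\cite{addf} brings the
instance into three successive normal forms, by contracting edges and inserting
gadgets into faces, and shows how to adapt a drawing to each change. It then
calls the upward planarity test of Bertolazzi et al.~\cite{bdlm}. For the
related level planarity problem with a fixed embedding, see Br\"uckner and
Rutter~\cite{br}.

{\bf Strip planarity and forbidden substructures.} Fulek~\cite{f-ht} proved that
a connected plane instance is strip planar if and only if it has neither a
vertex ``trapped'' in a cycle nor a ``cap'' and a ``cup'' that cross. His proof
combines augmentations, the characterization of~\cite{bdlm}, and Hall's theorem.
He later gave a second proof~\cite{f-be}, and a quadratic-time algorithm for a
more general problem~\cite{f-eg}, both building on Minc's derivative of a
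map~\cite{minc}. This is the simplest earlier approach that we know. It
repeatedly replaces the whole instance by a new one, contracting the components
of each strip, removing loops, and splitting vertices. To undo a round,
\cite{f-eg} relies on a separate result on graphs with two clusters~\cite{fkmp}.
Without a prescribed embedding, the problem was solved by Fulek and
Kyn\v{c}l~\cite{fk} and by Akitaya, Fulek, and T\'oth~\cite{aft}, with
considerably longer arguments.

{\bf Strip planarity and clustered planarity.} Feng, Cohen, and Eades~\cite{fce}
showed that a clustered graph can be drawn if edges can be added so that every
cluster is connected and has all the other vertices in its outer face. We apply
this idea to the nested sets $\{v:\gamma(v)\leq c\}$. The whole difficulty is to
find the edges.

We show that they can be found greedily, in an order reminiscent of Kruskal's
algorithm. This proves that two easily tested necessary conditions are also
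sufficient. The conditions express Fulek's two obstructions in terms of
intervals of strips, so the characterization should be credited to him; our
contribution is its proof, specifically Lemma~\ref{le:greedy}. The input graph is
never contracted, split, or subdivided. Edges inside a strip, edges spanning many
strips, and cut vertices need no separate treatment. Besides elementary plane
topology, we use only Tutte's theorem on convex drawings, to make the edges
monotone at the very end.

Section~\ref{se:preliminaries} fixes the terminology,
Section~\ref{se:test} contains the proof, and Section~\ref{se:conclusions}
derives a quadratic running time and states a question.

\section{Preliminaries} \label{se:preliminaries}

Graphs are finite and simple, and may be disconnected. A {\em plane graph} is a
graph with a planar drawing, considered up to orientation-preserving
homeomorphisms of the plane; we may take its edges to be polygonal. It is
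represented by the circular order of the edges at each vertex, the boundary walks
and isolated vertices of each face, and the choice of the outer face. From now
on $G$ is a plane graph with $n$ vertices, and $(G,\gamma)$ is {\em strip planar}
if it has a strip planar drawing with this embedding. Recall that a new edge
drawn inside a face splits that face in two if its ends were connected by a
path, and splits no face otherwise.

We call $\gamma(v)$ the {\em level} of $v$. By discarding unused levels we assume
$k\leq n$. We write $G[a,b]$ for the plane subgraph induced by the vertices $v$
with $a\leq\gamma(v)\leq b$. An edge with exactly one end in a component $K$ of
$G[a,b]$ has its other end at a level smaller than $a$ or larger than $b$.
Accordingly, it is a {\em down-edge} or an {\em up-edge} of $K$.

Let $K$ be a connected induced subgraph of a plane graph. A {\em contour} of $K$
is the outer boundary of a thin neighborhood of $K$. It is a simple closed curve
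that encloses $K$ and its inner faces, and encloses no vertex lying in the outer
face of $K$. It crosses once each edge that joins $K$ to such a vertex, and does
not meet the graph elsewhere. The circular order of these edges is obtained by
walking around the outer face of $K$. If $e$ and $e'$ are next to each other in
this order, then $e$, the portion of the walk between them, and $e'$ form a
{\em facial walk}, by which we mean a subwalk of a boundary walk of a face of the
whole graph.

\begin{definition} \label{de:unobstructed}
An instance $(G,\gamma)$ is {\em unobstructed} if, for all $1\leq a\leq b\leq k$:
\begin{enumerate}
\item[{\rm (A)}] every vertex not in $G[a,b]$ lies in the outer face of
$G[a,b]$; and
\item[{\rm (B)}] for every component $K$ of $G[a,b]$, the down-edges of $K$ are
consecutive along the contour of $K$.
\end{enumerate}
\end{definition}

Place a new vertex $s$ of level $0$ in the outer face of $G$. Regard the point at
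infinity as a vertex $t$ of level $k+1$, and draw an edge $st$ disjoint from $G$.
Call the result $G+st$. Thus the outer face of a subgraph that avoids $t$ is the
face containing $t$. An {\em extension} of $G$ is a graph obtained from $G+st$ by
inserting, without crossings, edges between vertices of $V\cup\{s\}$.

\begin{definition} \label{de:nested}
An extension $H$ is {\em open} if, for $c=0,\dots,k$, all the vertices of level
larger than $c$ lie in the outer face of $H[0,c]$. It is {\em nested} if it is
open and each of $H[0,0],\dots,H[0,k]$ is connected.
\end{definition}

We use Tutte's theorem in the version that allows collinear boundary vertices.

\begin{theorem}[Tutte~\cite{tutte}, Floater~\cite{floater}] \label{th:tutte}
Let $T$ be a simple plane graph whose inner faces are triangles and whose outer
face is bounded by a cycle drawn as a convex polygon, possibly with vertices in
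the interior of its sides. If no inner edge joins two vertices on the same side,
then $T$ has a planar straight-line drawing with the same embedding and the same
drawing of the outer cycle.
\end{theorem}

\section{How To Test Strip Planarity with Two Conditions} \label{se:test}

We prove that being strip planar, being unobstructed, and having a nested
extension are equivalent, and we then test the second property.

\subsection{From a Strip Planar Drawing to an Unobstructed Instance}

\begin{lemma} \label{le:necessity}
Every strip planar instance is unobstructed.
\end{lemma}

\begin{proof}
Fix a strip planar drawing and levels $a\leq b$. Take horizontal lines $\ell^-$
and $\ell^+$ such that the vertices of level smaller than $a$ are below $\ell^-$,
those of level larger than $b$ are above $\ell^+$, and the others are strictly
between the lines. As the edges are monotone, all of $G[a,b]$ lies between the
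lines. This gives~(A).

Suppose that (B) fails for a component $K$, and take a contour $C$ of $K$ between
the lines. There are down-edges $e_1,e_3$ and up-edges $e_2,e_4$ that cross $C$
in the order $e_1,e_2,e_3,e_4$. Form an arc that starts on $C$ and follows $e_1$,
then $\ell^-$, then $e_3$ back to $C$. Form another from $e_2$, $\ell^+$, and
$e_4$. The arcs are disjoint, since no down-edge reaches $\ell^+$ and no up-edge
reaches $\ell^-$. They run outside $C$ and their ends alternate on $C$, which
contradicts the Jordan curve theorem.
\end{proof}

\subsection{From an Unobstructed Instance to a Nested Extension}

This is the main step.

\begin{lemma} \label{le:greedy}
Every unobstructed instance has a nested extension.
\end{lemma}

Start from $H=G+st$, which is open by (A) with $a=1$. As long as $H$ is not
nested, let $i\leq k$ be the smallest level for which $H[0,i]$ is disconnected.
Call the vertices of $H[0,i]$ {\em low} and its components {\em islands}. We
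insert an edge between two islands so that $H$ stays open.

Insertions never decrease $i$. Hence both ends of every edge inserted earlier
are low, and {\em the vertices of levels $i+1,\dots,k$ have the same incident
edges in $H$ as in $G$}. There are two cases.

In {\em Case 1}, some path of $H$ joins two different islands. Let $b$ be the
smallest level for which $H[0,b]$ contains such a path. Since $t$ has degree one,
$i<b\leq k$.

\begin{claimx} \label{cl:walk}
Some facial walk $W$ of $H$ joins two different islands and lies in $H[0,b]$.
\end{claimx}

\begin{proof}
Take a shortest path in $H[0,b]$ between two different islands. It has internal
vertices, because islands are not adjacent. None of them is low, or else a proper
subpath would join different islands. So they lie in one component $K$ of
$G[i+1,b]$, and the down-edges of $K$ reach at least two islands. By (A) these
edges cross the contour of $K$, and by (B) they do so consecutively. Therefore
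two down-edges that are next to each other on the contour end in different
islands. No inserted edge is incident to $K$, so these two edges and the part of
the boundary of $K$ between them form a facial walk of $H$.
\end{proof}

Let $u$ and $v$ be the ends of $W$. Insert the edge $uv$ in the face of $W$,
running so close to $W$ that the region $\sigma$ between $uv$ and $W$ contains no
vertex.

\begin{claimx} \label{cl:open}
After this insertion, $H$ is still open.
\end{claimx}

\begin{proof}
If $c<b$, then no path of $H[0,c]$ joined $u$ and $v$, by the choice of $b$. So
no face of $H[0,c]$ is split. If $c\geq b$, then $H[0,c]$ contains $W$. So one of
its faces is split in two, and one of the two parts is $\sigma$, which contains no
vertex. In both cases, the vertices that shared a face of $H[0,c]$ with $t$ still
do.
\end{proof}

In {\em Case 2}, no path of $H$ joins two different islands.

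\begin{claimx} \label{cl:face}
Some face of $H$ is incident to two different islands.
\end{claimx}

\begin{proof}
By (A) and the choice of $s$, all the low vertices lie in the outer face of
$G[i+1,k]$, which is the whole plane if $i=k$. In this face, draw a curve between
two different islands that meets $H$ in finitely many points. Each of these points
is a low vertex or lies on an edge with a low end; label it with the island of
that vertex or end. This is unambiguous, as an edge with two low ends belongs to
an island. The first and last labels differ, hence so do two consecutive ones.
The piece of the curve between these two points lies in the required face.
\end{proof}

Insert an edge between the two islands inside this face. Its ends were in
different components of $H$, so it splits no face of any $H[0,c]$, and $H$ stays
open.

Each insertion reduces the number of components of $H[0,i]$. Hence the process
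ends, and it ends with a nested extension. This proves Lemma~\ref{le:greedy}.

\subsection{From a Nested Extension to a Strip Planar Drawing}

What remains is routine. We trace the clusters as in~\cite{fce}, and straighten
each strip by a convex drawing as in~\cite{addf}.

\begin{lemma} \label{le:drawing}
Every instance that has a nested extension is strip planar.
\end{lemma}

\begin{proof}
Let $H$ be a nested extension. For $c=k,k-1,\dots,0$, draw a contour $L_c$ of the
connected graph $H[0,c]$, close enough to it to lie inside the contours already
drawn. Since $H$ is open, $L_c$ encloses exactly the vertices of level at most
$c$. It crosses once each edge with exactly one such end, and meets no other edge.
In particular, $G$ lies in the annulus between $L_0$ and $L_k$, and $st$ crosses
every $L_c$ once.

Forget the inserted edges, and remove a thin band around $st$ from the annulus.
This leaves a disk that contains $G$ and is cut into $k$ consecutive pieces by
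arcs of $L_1,\dots,L_{k-1}$. By the Schoenflies theorem, an orientation-preserving
homeomorphism of the plane maps the $c$-th piece onto the square
$R_c=[0,1]\times[c-1,c]$, for all $c$, with the arc of $L_c$ going to the top side
of $R_c$. Now the vertices of level $c$ are inside $R_c$, and every edge of $G$
crosses every line $y=c$ at most once.

To make the edges monotone, consider the plane graph formed by the boundary of
$R_c$ and the part of $G$ in $R_c$, with the corners and the crossing points as
additional vertices. It is simple, and no inner edge joins two vertices on the
same side. Triangulate it, keeping both properties: first make it connected by
adding paths of length two; then, in each inner face with boundary walk
$w_1,\dots,w_m$, insert a wheel with rim $x_1,\dots,x_m$ and join $x_j$ to $w_j$
and $w_{j+1}$, with indices modulo $m$. Redraw it by Theorem~\ref{th:tutte},
perturb the inner vertices so that no inner edge is horizontal, and erase what was
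added.

After this is done in every square, the embedding of $G$ is unchanged and the
vertices of level $c$ are still inside $R_c$. Each edge consists of one
non-horizontal segment in each square that it visits, and it visits the squares in
order. So it is $y$-monotone.
\end{proof}

\subsection{Testing the Two Conditions}

The theorem of Angelini et al.\ follows.

\begin{theorem} \label{th:main}
Let $G$ be an $n$-vertex plane graph. An instance $(G,\gamma)$ is strip planar if
and only if it is unobstructed. This can be decided in $O(k^2n)\subseteq O(n^3)$
time.
\end{theorem}

\begin{proof}
The equivalence follows from Lemmata~\ref{le:necessity}--\ref{le:drawing}. We
test each of the $O(k^2)$ pairs $a\leq b$ in $O(n)$ time. Search the dual of $G$
from the outer face, crossing only edges that are not in $G[a,b]$. The faces
reached are those contained in the outer face of $G[a,b]$, so (A) holds if and only
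if every vertex not in $G[a,b]$ is incident to one of them. If (A) holds, check (B)
by walking once around each component of $G[a,b]$, starting from any edge that
leaves it.
\end{proof}

If the embedding is prescribed but the outer face is not, we run the test for each
of the $O(n)$ faces.

\section{Conclusions} \label{se:conclusions}

We have reproved that strip planarity of plane graphs is decidable in polynomial
time, by a greedy insertion of edges.

The insertion process is itself a test, and it runs in $O(n^2)$ time, as does the
algorithm of~\cite{f-eg}. Given any instance, start from $G+st$ and repeat the
following until every $H[0,c]$ is connected. Among the facial walks joining two
different islands, choose one whose largest level is minimum, and insert an edge
alongside it. If there is no such walk, insert an edge in any face incident to two
islands. If there is no such face either, reject. At the end, accept if and only if
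$H$ is open. An accepted instance is strip planar by Lemma~\ref{le:drawing}.
Conversely, a strip planar instance is unobstructed, so by
Claims~\ref{cl:walk}--\ref{cl:face} the steps are those of Lemma~\ref{le:greedy}
and the instance is accepted. The inserted edges form a forest on $V\cup\{s\}$, so
there are at most $n$ steps. Each takes $O(n)$ time, since it suffices to scan the
walks between consecutive low vertices of each face boundary. The final check takes
$O(kn)$ time.

Our argument depends on having a lowest strip to start from. Is there an equally
direct proof when the strips are arranged in a cycle or, more generally, along a
plane graph as in~\cite{f-eg}?

\end{document}
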